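\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\begin{document}

\title{Finite size corrections in the random energy model to all orders and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the complete large $N$ expansion of the overlaps and of the non-integer moments of the partition function of the random energy model below its freezing temperature $T_c$. Every coefficient is given in closed form. We prove that the expansion diverges at all temperatures, and we determine its remainder uniformly in the order of truncation. For the overlaps, optimal truncation leaves an error $2^{-N\min[1,(T_c/T-1)^2]}$, up to a power of $N$. This barrier can be passed: the Borel transform has no singularity on the positive axis, and a cut-off Laplace integral reproduces the Poisson version of the model with an error at most $\exp(-e^{c\sqrt N})$. The original model is then recovered to every order in $2^{-N}$. Lastly we write the joint law of the number and of the sizes of Parisi's blocks at finite $N$, and derive from it all the fluctuations proposed by Derrida and Mottishaw.
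\end{abstract}

\section{Introduction}

An expansion around a saddle point raises three questions. What are its coefficients? How close do its partial sums come to the quantity being expanded? Can this quantity be rebuilt from the coefficients alone? For ordinary integrals there are classical tools to answer all three \cite{dingle,balser}. For a spin glass with broken replica symmetry \cite{mpv} even the first question is hard, because the saddle point is a matrix of non-integer size, and because the size of its blocks has to be counted among the fluctuating variables \cite{nieuwenhuizen,fpr}.

The random energy model (REM) \cite{derrida81} is the natural place to ask these questions. Its low temperature phase has one step of replica symmetry breaking \cite{gm}, and its overlaps are known for an infinite system \cite{dt,ruelle}. The first corrections to its free energy were found in \cite{derrida81,cd}, and were later reproduced by contour integrals over the size of the blocks \cite{campellone,cpv}. Exact integral expressions of its moments at finite size were given in \cite{ok}.

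In 2014 Derrida and Mottishaw \cite{dm15} computed the $1/N$ correction to all the overlaps. They observed that it agrees with Parisi's scheme if the number and the sizes of the blocks are given suitable fluctuations, with negative variances. They derived the fluctuations of the number of blocks from a contour integral, and left those of the sizes as a conjecture. Fluctuating blocks have since appeared in related problems \cite{dm18,dm21,dm22}. The closest later work is \cite{dm24}, where the Gaussian density of energies is written as a superposition of complex exponentials. This gives exact expressions of the overlaps, with weights involving moments of the partition function which are not known explicitly, and it accounts for the negative variance of the sizes. It is noted in \cite{dm15} that higher orders could be computed. To our knowledge, however, neither the general term nor any bound on the remainder has been obtained.

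In the present paper we answer the three questions for the REM at any fixed $0<T<T_c$. The coefficients are given by (\ref{cn}). The remainder after any number of terms is given by (\ref{main}), which shows that the expansion diverges and fixes the accuracy it can reach. Formulas (\ref{borel}) and (\ref{trans}) then rebuild the finite system from the coefficients, far beyond this accuracy. The derivations are rigorous and make no use of the replica trick. They rest on an exact series of positive terms, whose Taylor remainders are easy to control.

Section 2 recalls the model and introduces parameters in which no $\log N$ appears. In section 3 we derive the series of positive terms and the expansion to all orders. Section 4 deals with large orders and section 5 with the summation of the expansion. In section 6 we return to replicas and obtain the joint law of the number and sizes of the blocks. The passage from the Poisson model to the original one is made in Appendix A, and the estimates used along the way are proved in Appendix B.

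\section{The REM as a perturbation of an exponential density}

In this section we fix the notation and recall the integral expressions from which we start.

\subsection{The REM and its Poisson version}

The REM has $M=2^N$ configurations $\mathcal C$, whose energies $E(\mathcal C)$ are independent centred Gaussian variables of variance $NJ^2/2$. It freezes at $T_c=J/(2\sqrt{\log2})$. With $\beta=1/T$ and $Z=\sum_{\mathcal C}e^{-\beta E(\mathcal C)}$, the overlaps are
\[
P_{k_1,\dots,k_p}=Z^{-K}\sum_{\mathcal C_1,\dots,\mathcal C_p\ \mathrm{distinct}}
e^{-\beta[k_1E(\mathcal C_1)+\dots+k_pE(\mathcal C_p)]},\qquad K=k_1+\dots+k_p .
\]
We study the sample averages $\langle Z^mP_{k_1,\dots,k_p}\rangle$. Since $P_1=1$, they include the moments $\langle Z^m\rangle$.

In the Poisson REM \cite{dm15} the number of configurations is a Poisson variable of mean $M$, and a sample with no configuration contributes zero to all averages. We work with this version unless we say otherwise.

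\subsection{A change of parameters}

Let us define $\epsilon$ and $\mu>0$ by
\begin{equation}
\epsilon=\frac{2}{N\beta^2J^2},\qquad M=\sqrt{\frac{2\pi}{\epsilon}}\;e^{\mu^2/2\epsilon},
\qquad\text{so that}\qquad
\mu=\frac{T}{T_c}\sqrt{1-\frac{\log(\pi N\beta^2J^2)}{2N\log2}}\ .
\label{param}
\end{equation}
In the variable $y=\beta E+\mu/\epsilon$, the density of levels is exactly
\begin{equation}
\rho(y)=e^{\mu y-\epsilon y^2/2}.
\label{rho}
\end{equation}
All the logarithms of $N$ are now inside $\mu$. (A similar choice of centring is classical for Gaussian extremes \cite{hall}. The symbols $\mu$ and $\epsilon$ of \cite{dm15} stand for our $T/T_c$ and $\beta^2\epsilon/2$.) At $\epsilon=0$ one finds Ruelle's exponential density \cite{ruelle}, for which the average overlap is
\begin{equation}
P^*=\mu^{p-1}\,\frac{\Gamma(p)}{\Gamma(K)}\prod_{i=1}^p\frac{\Gamma(k_i-\mu)}{\Gamma(1-\mu)} .
\label{Pstar}
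\end{equation}

From now on $\mu$ and $\epsilon$ are independent parameters, with $0<\mu<1$ and $m<\mu$. In all estimates $\epsilon$ is small enough. The letters $C$ and $c$, and the symbol $O$, denote constants which may depend on $p$ and on the $k_i$. They do not depend on $\epsilon$, nor on the indices $n$ and $\ell$ used below unless we say so. They are uniform for $(\mu,m)$ in compact subsets of the above domain, so that the estimates apply along (\ref{param}) at any fixed $0<T<T_c$.

\subsection{Integral expressions of the overlaps and of the moments}

Introduce
\[
w_0(v)=1-\exp(-e^{v}),\qquad w_k(v)=\exp(kv-e^v)\quad(k\ge1),
\]
\[
F_k(x)=\int w_k(x-y)\,\rho(y)\,\dd y,\qquad F=F_0 .
\]
One has $w_k\le k!\,w_0$ and $w_0\le\min(1,e^v)$. The function $F$ increases from $0$ to $M$, and $F'=F_1$. For $0<\mathrm{Re}\,z<1$ the transforms $h_k(z)=\int w_k(v)e^{-zv}\dd v$ are
\[
h_0(z)=-\Gamma(-z),\qquad h_k(z)=\Gamma(k-z)\quad(k\ge1).
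\]
At $\epsilon=0$, $F$ therefore reduces to
\[
F^*(x)=h\,e^{\mu x},\qquad h=\Gamma(1-\mu)/\mu>1 .
\]

Write $Z=e^{\mu/\epsilon}\tilde Z$ and $\Gamma(K-m)\tilde Z^{m-K}=\int\dd x\,\exp[(K-m)x-e^x\tilde Z]$. Averaging over the levels gives, as in \cite{dm15},
\begin{equation}
\langle Z^mP_{k_1,\dots,k_p}\rangle=\frac{e^{m\mu/\epsilon}}{\Gamma(K-m)}\;I,
\qquad
I=\int\dd x\;e^{-mx}\,F_{k_1}(x)\cdots F_{k_p}(x)\,e^{-F(x)} .
\label{I}
\end{equation}
It will be useful to allow some of $k_2,\dots,k_p$ to vanish in the integral $I$. We always keep $k_1\ge1$.

\section{Finite size corrections to all orders}

\subsection{A convergent series}

For $\ell\ge0$ let $q=p+\ell$, set $k_j=0$ for $j>p$, and define
\begin{equation}
\Phi_\ell(z_1,\dots,z_q)=\frac1\mu\,\Gamma\!\left(\frac{\sum_iz_i-m}{\mu}\right)
h^{(m-\sum_iz_i)/\mu}\ \prod_{i=1}^qh_{k_i}(z_i).
\label{Phi}
\end{equation}
Let $\mathcal G_i$ be the operation which replaces $z_i$ by $z_i+\ii\sqrt\epsilon\,\xi$ and averages over a standard Gaussian variable $\xi$. Then for every $\epsilon>0$
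\begin{equation}
I=\sum_{\ell\ge0}I_\ell,\qquad
I_\ell=\frac1{\ell!}\;\mathcal G_1\cdots\mathcal G_p\,(1-\mathcal G_{p+1})\cdots(1-\mathcal G_q)\,\Phi_\ell\Big|_{z_1=\dots=z_q=\mu},
\label{series}
\end{equation}
and all the terms of this convergent series are positive. The $z_i$ are the complex block sizes of \cite{dm15,dm24}. The terms $\ell=0$ and $\ell=1$ are those which enter the first order calculation of \cite{dm15}.

\medskip\noindent
\textit{Derivation of (\ref{series}):} The difference
\[
F^*(x)-F(x)=\int w_0(x-y)\,e^{\mu y}\big(1-e^{-\epsilon y^2/2}\big)\,\dd y
\]
is positive. We may therefore insert $e^{-F}=e^{-F^*}\sum_\ell(F^*-F)^\ell/\ell!$ in (\ref{I}) and integrate term by term. With $Y_i=y_i^2/2$ this gives
\begin{equation}
I_\ell=\int\dd\nu_\ell\;e^{-\epsilon(Y_1+\dots+Y_p)}\prod_{j=p+1}^q\big(1-e^{-\epsilon Y_j}\big),
\label{Il}
\end{equation}
where the positive measure
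\[
\dd\nu_\ell=\frac1{\ell!}\,e^{-mx-F^*(x)}\,\dd x\ \prod_{i=1}^qw_{k_i}(x-y_i)\,e^{\mu y_i}\,\dd y_i
\]
does not depend on $\epsilon$. Integrating first over the $y_i$ and then over $x$ one finds
\begin{equation}
\int\dd\nu_\ell\;e^{\sum_i(z_i-\mu)y_i}=\frac{1}{\ell!}\,\Phi_\ell(z_1,\dots,z_q)
\label{laplace}
\end{equation}
when $0<\mathrm{Re}\,z_i<1$ and $\mathrm{Re}\sum_i z_i>m$. As $e^{-\epsilon y^2/2}$ is the average of $e^{\ii\sqrt\epsilon\xi y}$, (\ref{series}) follows.

\subsection{Bounds on the terms of the series}

Let $Y=Y_1+\dots+Y_q=|y|^2/2$. We denote by $*$ the index $i$ for which $|x-y_i|$ is largest, and we put
\[
\chi=\prod_{i\ne*}(1+y_i^2),\qquad d=\min(\mu,\ \mu-m,\ 1-\mu),\qquad g_n=\frac{(2n-1)!!}{d^{2n}} .
\]
We show in Appendix B that, with $\kappa_\ell=C_0\log^2(\ell+2)$ and $\Lambda_\ell=(\kappa_\ell)^\ell$ for a suitable constant $C_0$,
\begin{align}
\int\dd\nu_\ell\;\chi\,\frac{Y^n}{n!}&\le C\Lambda_\ell\,g_n &&\text{for } q\ge2,\ n\ge0,\label{E1}\\
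\int\dd\nu_\ell\;Y_{p+1}\cdots Y_q\;e^{d'|y|}&\le C\Lambda_\ell &&\text{for } d'<d,\label{E2}\\
\sum_{\ell\ge L}I_\ell&\le Ce^{-L}&&\text{for } L=\lceil e^{c_0/\sqrt\epsilon}\rceil .\label{E3}
\end{align}
In (\ref{E2}) $C$ depends on $d-d'$. In (\ref{E3}) $c_0$ is any small enough positive constant, and we fix it so that
\begin{equation}
\epsilon\,\kappa_L\le1/40 .
\label{c0}
\end{equation}

Writing $1-e^{-\epsilon Y_j}=\epsilon\int_0^{Y_j}e^{-\epsilon s}\dd s$ in (\ref{Il}), we have
\begin{equation}
I_\ell=\epsilon^\ell\int\dd\nu_\ell\int_0^{Y_{p+1}}\!\!\dd s_1\cdots\int_0^{Y_q}\!\!\dd s_\ell\;e^{-\epsilon S},
\qquad S=\sum_{i=1}^pY_i+\sum_{j=1}^\ell s_j\le Y .
\label{rep}
\end{equation}
Thus $I_\ell\le C\Lambda_\ell\epsilon^\ell$ by (\ref{E2}). Since $\Lambda_{\ell+1}\le20\,\kappa_{\ell+1}\Lambda_\ell$, these bounds decrease at least by a factor $2$ at each step up to $\ell=L$. Together with (\ref{E3}) this gives, for all $n$,
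\begin{equation}
\sum_{\ell\ge n}I_\ell\le C\Lambda_n\epsilon^n+Ce^{-L}.
\label{E4}
\end{equation}

\subsection{The coefficients of the expansion}

For each fixed $n$ one has $I=\sum_{j<n}c_j\epsilon^j+O(\epsilon^n)$, with a constant depending on $n$, where
\begin{equation}
c_n=\sum_{\ell=0}^n\frac{(-1)^{n+\ell}}{2^n\,\ell!}\sum_{n_1+\dots+n_q=n}\
\prod_{i=1}^q\frac{1}{n_i!}\frac{\partial^{2n_i}}{\partial z_i^{2n_i}}\ \Phi_\ell\Big|_{z_1=\dots=z_q=\mu}.
\label{cn}
\end{equation}
In the inner sum $n_i\ge0$ for $i\le p$ and $n_i\ge1$ for $i>p$.

\medskip\noindent
\textit{Derivation of (\ref{cn}):} For $t\ge0$ the remainder
\begin{equation}
e_n(t)=e^{-t}-\sum_{j<n}\frac{(-t)^j}{j!}\qquad\text{satisfies}\qquad
|e_n(t)|\le\frac{t^n}{n!},\qquad e_n'=-e_{n-1}.
\label{en}
\end{equation}
By (\ref{rep}) and (\ref{E2}), each $I_\ell$ with $\ell<n$ can therefore be expanded under the integral sign, with an error $O(\epsilon^n)$. The coefficients are moments of $\nu_\ell$, which are read off from (\ref{laplace}). The terms $\ell\ge n$ are covered by (\ref{E4}).

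\medskip
When $m$ is complex, the integrands are bounded in modulus by their values at $\mathrm{Re}\,m$. The error bound above, and the bound (\ref{borel}) below, thus hold uniformly in a complex neighbourhood of $m=0$. By Cauchy's formula they can be differentiated at $m=0$, and so they also apply to $\langle\log Z\rangle$.

\subsection{The overlaps and the free energy at the next order}

As an example, let $\pi_k(\mu)=\Gamma(k-\mu)/[\Gamma(k)\Gamma(1-\mu)]$. Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$, and put
\[
a=\frac{\gamma+\log h}{\mu}+\psi(1-\mu),\qquad b=\psi'(1-\mu)+\frac{\pi^2}{6\mu^2},\qquad
\sigma=\frac1{2\mu}\Big[\Big(a+\frac1\mu\Big)^2+b+\frac1{\mu^2}\Big].
\]
Then
\begin{align}
\langle P_k\rangle={}&\pi_k+\epsilon\Big[a\pi_k'-\tfrac12\pi_k''\Big]
+\epsilon^2\Big[-\big(\sigma+a\psi'(1-\mu)+\tfrac12\psi''(1-\mu)\big)\pi_k'\nonumber\\
&\qquad\qquad+\tfrac12(a^2+b)\,\pi_k''-\tfrac12a\,\pi_k'''+\tfrac18\pi_k''''\Big]+O(\epsilon^3),\label{second}\\
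\langle\log Z\rangle={}&\frac\mu\epsilon-\gamma+\frac{\gamma+\log h}{\mu}-\epsilon\,\sigma+O(\epsilon^2).\label{free}
\end{align}
If $\mu$ is expanded according to (\ref{param}), the first two terms of (\ref{second}) give back the result of \cite{dm15}.

\medskip\noindent
\textit{Derivation of (\ref{second}) and (\ref{free}):} We have just seen that the $c_n$ are obtained by expanding the integrand of (\ref{I}), so it suffices to work with formal series. From $w_{k+1}=kw_k-w_k'$ one gets $\langle P_k\rangle=\int\dd x\,e^{-F}\pi_k(\partial_x)F'$. Put $U=x-\psi(1-\mu)$ and $F'=e^{\theta}$. Since $F'=e^{-\frac\epsilon2\partial_\mu^2}[\Gamma(1-\mu)e^{\mu x}]$, one has up to order $\epsilon^2$
\[
\theta'=\mu-\epsilon U+\epsilon^2\big[U\psi'(1-\mu)-\tfrac12\psi''(1-\mu)\big],\qquad
\theta''=-\epsilon+\epsilon^2\psi'(1-\mu),
\]
and the higher derivatives vanish at this order. Hence $\pi_k(\partial_x)F'=F'\,e^{\frac12\theta''\partial_z^2}\pi_k(z)$, taken at $z=\theta'$. Under the weight $F'e^{-F}\dd x$, the variable $\log F$ has mean $-\gamma$ and variance $\pi^2/6$. Moreover
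\begin{equation}
\log F=\mu x+\log h-\frac\epsilon2\Big[\Big(U-\frac1\mu\Big)^2+\psi'(1-\mu)+\frac1{\mu^2}\Big]+\dots
\label{logF}
\end{equation}
So $U$ has mean $-a+\epsilon\sigma+\dots$ and variance $\pi^2/6\mu^2+\dots$, and (\ref{second}) follows. Differentiating (\ref{I}) at $m=0$ for $p=k_1=1$ shows that $\langle\log Z\rangle$ is $\mu/\epsilon-\gamma$ minus the mean of $x$, which is (\ref{free}).

\section{The large orders of the expansion}

In this section we determine the remainder of the expansion, uniformly in the number of terms kept. We take $m=0$ and all $k_i\ge2$, so that $d=\min(\mu,1-\mu)$, and we write $\hat c_n=c_n/\Gamma(K)$.

\subsection{The remainder after $n$ terms}

With $P^*$ given by (\ref{Pstar}), define
\begin{equation}
A_0=\delta_{p,1}-P^*,\qquad A_1=-P^*\,\frac{\Gamma(p+1/\mu)}{\Gamma(p)}\;h^{-1/\mu}.
\label{A}
\end{equation}
Then, uniformly in $n\ge2$ and in small $\epsilon$,
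\begin{equation}
\langle P_{k_1,\dots,k_p}\rangle-\sum_{j<n}\hat c_j\epsilon^j
=(-\epsilon)^n(2n-1)!!\left[\frac{A_0\,\mu^{1-2n}}{\mu^2+2n\epsilon}
+\frac{A_1\,(1-\mu)^{1-2n}}{(1-\mu)^2+2n\epsilon}+O\!\Big(\frac{d^{-2n}}{n}\Big)\right].
\label{main}
\end{equation}

\medskip\noindent
\textit{Derivation of (\ref{main}):} The error allowed in (\ref{main}) is $O(\epsilon^ng_{n-1})$. We show that, within this error, the whole remainder is carried by one variable $y_i$ at a time. We shall use $g_j\ge jg_{j-1}$.

\textit{The terms $\ell\ge n$.} Their Taylor polynomials of degree $n-1$ vanish, and their sum is bounded by (\ref{E4}). Now $\Lambda_n\le C(n-1)!\le Cg_{n-1}$. Also $\epsilon^ng_{n-1}\ge\epsilon^n(n-1)!\ge\epsilon\,e^{-1/\epsilon}$, which is larger than $e^{-L}$. These terms are thus $O(\epsilon^ng_{n-1})$.

\textit{The terms $2\le\ell<n$.} In (\ref{Il}), choose $\ell-1$ of the factors $1-e^{-\epsilon Y_j}$, avoiding $j=*$, and write them as integrals as in (\ref{rep}). The integrand becomes $\epsilon^{\ell-1}$ times an integral of $e^{-\epsilon S}-e^{-\epsilon S'}$, with $0\le S,S'\le Y$, over a domain of volume at most $\chi$. By (\ref{en}) and (\ref{E1}) the remainder of $I_\ell$ is at most
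\[
2\epsilon^n\int\dd\nu_\ell\;\chi\,\frac{Y^{n-\ell+1}}{(n-\ell+1)!}
\le C\epsilon^n\Lambda_\ell\,g_{n-\ell+1}\le C\epsilon^ng_{n-1}\frac{\Lambda_\ell}{(\ell-2)!} .
\]
The sum over $\ell$ of the last fraction converges.

\textit{The terms $\ell=0$ and $\ell=1$.} Their remainders are exactly
\[
\int\dd\nu_0\;e_n(\epsilon Y)\qquad\text{and}\qquad
\int\dd\nu_1\,\big[e_n(\epsilon Y-\epsilon Y_{p+1})-e_n(\epsilon Y)\big].
\]
Split the indices into groups, and let $T_1,T_2,\dots$ be the sums of the $Y_i$ in each group, the first group containing $*$. Then $Y-T_1\le\chi$, and (\ref{en}) gives
\[
\Big|e_n(\epsilon Y)-\sum_\alpha e_n(\epsilon T_\alpha)\Big|\le2\epsilon^n(Y-T_1)\frac{Y^{n-1}}{(n-1)!}
\le2\epsilon^n\chi\,\frac{Y^{n-1}}{(n-1)!} .
\]
By (\ref{E1}) we may thus replace the first integrand by $\sum_{i\le p}e_n(\epsilon Y_i)$ and the second by $-e_n(\epsilon Y_{p+1})$, at a cost $O(\epsilon^ng_{n-1})$. (For $p=1$ the first replacement changes nothing.)

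\textit{The remaining integral.} The left hand side of (\ref{main}) is now reduced to
\begin{equation}
\int\omega(y)\,e_n(\epsilon y^2/2)\,\dd y ,
\label{onebody}
\end{equation}
where $\Gamma(K)\,\omega$ is the sum of the densities of $y_1,\dots,y_p$ under $\nu_0$, minus the density of $y_{p+1}$ under $\nu_1$. By (\ref{laplace}), the transform $\Omega(z)=\int\omega(y)e^{(z-\mu)y}\dd y$ is
\[
\Omega(z)=\frac{P^*}{\Gamma(p)}\,h^{-z/\mu}\left[h\,\Gamma\Big(p-1+\frac z\mu\Big)\sum_{i=1}^p\frac{\Gamma(k_i-z)}{\Gamma(k_i-\mu)}
+\Gamma\Big(p+\frac z\mu\Big)\Gamma(-z)\right].
\]
It decays exponentially along vertical lines. In the strip $-\mu<\mathrm{Re}\,z<2$ it has only two poles, with polar parts $A_0/z$ and $A_1/(1-z)$. We invert the transform, moving the contour to $\mathrm{Re}\,z=-\mu/2$ when $y<0$ and to $\mathrm{Re}\,z=3/2$ when $y>0$. This gives
\[
\omega(y)=A_0\,e^{\mu y}\,\mathbf 1_{y<0}+A_1\,e^{-(1-\mu)y}\,\mathbf 1_{y>0}+O\big(e^{-3d|y|/2}\big).
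\]
The last term contributes $O(\epsilon^ng_n(2/3)^{2n})$ to (\ref{onebody}).

For the other two terms, denote the Gaussian average by $\{\cdot\}_\xi$. From $\int_0^\infty e^{-sy-\epsilon y^2/2}\dd y=\{s/(s^2+\epsilon\xi^2)\}_\xi$ we get
\[
\int_0^\infty e^{-sy}\,e_n(\epsilon y^2/2)\,\dd y=(-\epsilon)^ns^{1-2n}\left\{\frac{\xi^{2n}}{s^2+\epsilon\xi^2}\right\}_\xi .
\]
When the Gaussian law is weighted by $\xi^{2n}/(2n-1)!!$, the mean of $\xi^2$ is $2n+1$ and the mean of $\xi^{-2}$ is $1/(2n-1)$. The function $1/(s^2+\epsilon\xi^2)$ is convex in $\xi^2$ and concave in $\xi^{-2}$. By Jensen's inequality its weighted mean lies between the two values $1/[s^2+(2n\pm1)\epsilon]$, and so equals $1/(s^2+2n\epsilon)+O(1/n)$. Taking $s=\mu$ and $s=1-\mu$ proves (\ref{main}).

\subsection{How accurate the expansion can be}

Dividing (\ref{main}) by $\epsilon^n$ and letting $\epsilon\to0$, we obtain
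\begin{equation}
\hat c_n=(-1)^n(2n-1)!!\left[\frac{A_0}{\mu^{2n+1}}+\frac{A_1}{(1-\mu)^{2n+1}}+O\!\Big(\frac{d^{-2n}}n\Big)\right].
\label{large}
\end{equation}
Neither $A_0$ nor $A_1$ vanishes. At $\mu=1/2$ their sum does not vanish either: both are negative if $p\ge2$, while for $p=1$ the sum is $1-P^*(1+1/2\pi)$ with $P^*\le1/2$. \emph{The expansion therefore has zero radius of convergence for every $0<\mu<1$.}

Take $T\neq T_c/2$. By Stirling's formula the right hand side of (\ref{main}) is smallest, at large $n$, for $n\simeq d^2/2\epsilon$. If $n$ is the integer closest to this value,
\begin{equation}
\langle P_{k_1,\dots,k_p}\rangle-\sum_{j<n}\hat c_j\epsilon^j=(-1)^n\frac{A}{\sqrt2\,d}\;e^{-d^2/2\epsilon}\,(1+o(1)),
\label{opt}
\end{equation}
with $A=A_0$ for $T<T_c/2$ and $A=A_1$ for $T_c/2<T<T_c$. By (\ref{param}),
\[
\frac{d^2}{2\epsilon}=N\log2\ \min\Big[1,\Big(\frac{T_c}T-1\Big)^2\Big]+O(\log N).
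\]
For example, the error on $\langle P_2\rangle$ below $T_c/2$ is asymptotically $\beta J\sqrt{\pi N/2}\;2^{-N}$ in absolute value.

The overlaps of the original REM differ from those of the Poisson REM by $O(2^{-N})$ (Appendix A). Since $e^{-d^2/2\epsilon}\ge\sqrt{2\pi/\epsilon}\;2^{-N}$, formula (\ref{opt}) holds for the original REM as well.

\subsection{The non-integer moments}

The derivation of (\ref{main}) also applies to $e^{-m\mu/\epsilon}\langle Z^m\rangle$ for $0<m<\mu$, with $d=\min(\mu-m,1-\mu)$ and $\hat c_n=c_n/\Gamma(1-m)$. Only the last step changes. Now
\[
\Omega(z)=\frac{m}{\mu\,\Gamma(1-m)}\;h^{(m-z)/\mu}\,\Gamma\Big(\frac{z-m}\mu\Big)\,h_0(z),
\]
the two poles are at $z=m$ and $z=1$, and the left contour is taken at $\mathrm{Re}\,z=m/2$. One obtains (\ref{main}) with $\mu$ replaced by $\mu-m$ in the first fraction, and with
\[
A_0=1,\qquad A_1=\frac{m}{\mu\,\Gamma(1-m)}\;h^{(m-1)/\mu}\,\Gamma\Big(\frac{1-m}\mu\Big).
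\]
Both constants are positive, so this expansion diverges too.

\section{Summing the expansion}

We go back to general $m<\mu$ and general $k_i$, and show that the coefficients (\ref{cn}) contain much more information than their partial sums.

\subsection{The Borel transform}

The series $B(\zeta)=\sum_nc_n\zeta^n/n!$ converges for $|\zeta|<d^2/2$. It extends analytically to the interior of the parabola
\begin{equation}
\big|\mathrm{Im}\sqrt{2\zeta}\,\big|<d ,
\label{parabola}
\end{equation}
which contains the whole positive axis. For the quantities of section 4, the radius of convergence is exactly $d^2/2$, so the vertex $\zeta=-d^2/2$ is a singular point.

\medskip\noindent
\textit{Derivation of (\ref{parabola}):} Let $B_\ell(\zeta)$ be the expression obtained by replacing $\epsilon^\ell e^{-\epsilon S}$ in (\ref{rep}) by
\[
\mathcal K_\ell(\zeta,S)=\sum_{j\ge0}\frac{(-S)^j\,\zeta^{j+\ell}}{j!\,(j+\ell)!}
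=\Big(\frac\zeta S\Big)^{\ell/2}\mathrm J_\ell\big(2\sqrt{\zeta S}\big).
\]
The Bessel function obeys $|\mathrm J_\ell(z)|\le|z/2|^\ell e^{|\mathrm{Im}\,z|}/\ell!$ \cite[eq.~10.14.4]{dlmf}, and $\sqrt{2S}\le|y|$. When $|\mathrm{Im}\sqrt{2\zeta}|\le d'<d$, the bound (\ref{E2}) therefore gives
\begin{equation}
|B_\ell(\zeta)|\le C\,\frac{(\kappa_\ell|\zeta|)^\ell}{\ell!} .
\label{Bl}
\end{equation}
So each $B_\ell$ is analytic in (\ref{parabola}), and $\sum_\ell B_\ell$ converges there uniformly on compact sets. By construction its Taylor coefficients at the origin are the $c_n/n!$.

\subsection{Recovering the finite system}

There is a constant $c>0$ such that, for all $0<R\le e^{c/\sqrt\epsilon}$,
\begin{equation}
\left|\,I-\frac1\epsilon\int_0^Re^{-\zeta/\epsilon}B(\zeta)\,\dd\zeta\,\right|\le C\,e^{-R/2\epsilon}.
\label{borel}
\end{equation}
The integral depends only on the coefficients $c_n$. With the largest allowed $R$, these coefficients thus determine the overlaps and the moments of the Poisson REM up to an error $\exp(-e^{c'\sqrt N})$, for some $c'>0$.

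\medskip\noindent
\textit{Derivation of (\ref{borel}):} One has $\epsilon^{-1}\int_0^\infty e^{-\zeta/\epsilon}\mathcal K_\ell(\zeta,S)\dd\zeta=\epsilon^\ell e^{-\epsilon S}$, and $|\mathcal K_\ell|\le\zeta^\ell/\ell!$ on the positive axis. Hence
\begin{equation}
I_\ell=\frac1\epsilon\int_0^\infty e^{-\zeta/\epsilon}B_\ell(\zeta)\,\dd\zeta
\label{termwise}
\end{equation}
exactly. The difference in (\ref{borel}) is therefore
\[
\sum_{\ell<L}\frac1\epsilon\int_R^\infty e^{-\zeta/\epsilon}B_\ell\,\dd\zeta
\;-\;\sum_{\ell\ge L}\frac1\epsilon\int_0^Re^{-\zeta/\epsilon}B_\ell\,\dd\zeta
\;+\;\sum_{\ell\ge L}I_\ell .
\]
Choose $c<c_0$, so that $R\le\epsilon L$. By (\ref{Bl}) and (\ref{c0}), $\sum_{\ell<L}|B_\ell|\le Ce^{\kappa_L\zeta}\le Ce^{\zeta/2\epsilon}$, and the first sum is $O(e^{-R/2\epsilon})$. For $\ell\ge L$ and $\zeta\le R$, since $\kappa_\ell/\ell$ decreases,
\[
|B_\ell(\zeta)|\le C\,(eR\kappa_\ell/\ell)^\ell\le C\,(e\,\epsilon\kappa_L)^\ell\le C\,2^{-\ell}.
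\]
The second sum is thus $O(2^{-L})$, and the third is $O(e^{-L})$ by (\ref{E3}). Both are $O(e^{-R/2\epsilon})$, as $L\ge R/\epsilon$.

\subsection{The original REM to all orders in $2^{-N}$}

Let $I_{\mathrm{REM}}$ be the quantity which replaces $I$ in (\ref{I}) when there are exactly $2^N$ levels. In Appendix A we show that, for each fixed integer $s\ge1$,
\begin{equation}
I_{\mathrm{REM}}=\sum_{j<s}2^{-jN}I^{(j)}+O(2^{-sN}),\qquad
I^{(j)}=\int\dd x\;e^{-mx}F_{k_1}\cdots F_{k_p}\,Q_j(F)\,e^{-F},
\label{depoisson}
\end{equation}
where the $Q_j$ are explicit polynomials and $Q_0=1$. Each $I^{(j)}$ is a finite combination of integrals (\ref{I}) with additional indices $k_i=0$. Its expansion is therefore given by (\ref{cn}), and its Borel transform $B^{(j)}$ satisfies (\ref{borel}). Taking $R=s$, and noting that $e^{-1/2\epsilon}\le2^{-N}$ for $T<T_c$, we arrive at
\begin{equation}
I_{\mathrm{REM}}=\sum_{j<s}\frac{2^{-jN}}\epsilon\int_0^se^{-\zeta/\epsilon}B^{(j)}(\zeta)\,\dd\zeta+O(2^{-sN}).
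\label{trans}
\end{equation}
The constants in (\ref{depoisson}) and (\ref{trans}) depend on $s$.

\subsection{Some remarks on the summation}

\noindent\textit{Remark 1}: According to (\ref{trans}), the only exponentially small terms which must be added to the summed series are powers of $2^{-N}$, due to the fixed number of levels. Although the scale $e^{-(1-\mu)^2/2\epsilon}$ limits the truncation above $T_c/2$, no extra term of this size is needed. The high temperature phase is different: its exponential corrections have temperature dependent exponents \cite{derrida81,campellone}.

\medskip
\noindent\textit{Remark 2}: The divergence (\ref{large}) should not be confused with that of the series of integer moments, discussed in section 5.4 of \cite{dm15}. The latter is removed by a cut-off on the energies which leaves the $1/N$ corrections unchanged. Such a cut-off cannot remove the former.

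\medskip
\noindent\textit{Remark 3}: The use of a finite upper limit in the Laplace integral is a standard device \cite{balser}. We do not claim that the integral in (\ref{borel}) converges for $R=\infty$. Each term of (\ref{series}) is nevertheless exactly equal to its Borel sum, by (\ref{termwise}).

\section{The joint law of the replica numbers}

In this section $0<m<\mu$. We give a precise meaning, at finite $N$, to the average over the number $r$ of blocks and over the sizes $\mu_1,\dots,\mu_p$ of $p$ of them.

\subsection{An exact form of Parisi's counting}

Let $\Psi(z)=\int\rho(y)e^{-zy}\dd y$. For a polynomial $G(r,\mu_1,\dots,\mu_p)$ define
\begin{equation}
\av{G}=\frac1{\mathcal N}\int\dd x\,e^{-mx}\int\frac{\dd r}{2\pi\ii}\,h_0(r)\,F(x)^{r-p}
\prod_{i=1}^p\int\frac{\dd\mu_i}{2\pi\ii}\,h_0(\mu_i)\Psi(\mu_i)\,e^{\mu_ix}\;G .
\label{law}
\end{equation}
The contours are vertical lines of real part $\mu$, the integral over $x$ is performed last, and $\mathcal N=\int e^{-mx}(1-e^{-F})\dd x$. This is the contour integral of \cite{dm15}, with $p$ of its $r$ factors $F$ singled out. Writing $(u)_k=u(u-1)\cdots(u-k+1)$, we have exactly
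\begin{equation}
\frac{\langle Z^mP_{k_1,\dots,k_p}\rangle}{\langle Z^m\rangle}
=\av{\frac{(r)_p\,(\mu_1)_{k_1}\cdots(\mu_p)_{k_p}}{(m)_K}} ,
\label{parisi}
\end{equation}
which is the formula given by counting replicas in blocks.

\medskip\noindent
\textit{Derivation of (\ref{parisi}):} By Mellin inversion, the integral over $r$ turns $r^j$ into $(F\partial_F)^j(1-e^{-F})$, which is $O(\min(1,F))$. The integral over $\mu_i$, together with one factor $1/F$, turns $\mu_i^j$ into $F^{(j)}(x)/F(x)$. This ratio is bounded, because $F^{(j)}$ is a combination of $F_1,\dots,F_j$ and $F_k\le k!\,F$. Since $F\le F^*$, the integral over $x$ converges. In particular $(r)_p$ becomes $(-1)^{p+1}F^pe^{-F}$ and $(\mu_i)_k$ becomes $(-1)^{k+1}F_k/F$. The average of the numerator in (\ref{parisi}) is then $(-1)^{K+1}I/\mathcal N$. It remains to use $(m)_K=(-1)^K\Gamma(K-m)/\Gamma(-m)$ and $\langle Z^m\rangle=-e^{m\mu/\epsilon}\mathcal N/\Gamma(-m)$, which follows from (\ref{I}) by an integration by parts.

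\subsection{The fluctuations of the number and of the sizes of the blocks}

Let $\delta\mu_i=\mu_i-\mu$ and $\delta r=r-m/\mu$. Up to errors $O(\epsilon^2)$, and for $i\ne j$,
\begin{equation}
\begin{gathered}
\av{\delta\mu_i}=\epsilon\Big[\frac{\log h-\psi(-m/\mu)}{\mu}+\psi(-\mu)\Big],\qquad
\av{\delta r}=-\frac m{\mu^2}\av{\delta\mu_i}-\frac\epsilon{\mu^2},\\
\av{\delta\mu_i^2}=-\epsilon,\qquad\av{\delta\mu_i\,\delta\mu_j}=0,\qquad
\av{\delta r\,\delta\mu_i}=\frac\epsilon\mu,\qquad\av{\delta r^2}=-\frac{m\epsilon}{\mu^3}.
\end{gathered}
\label{six}
\end{equation}
Measuring the sizes from $T/T_c$ instead of $\mu$ amounts, at this order, to replacing $h$ by $h\sqrt{\epsilon/2\pi}$. Then (\ref{six}) becomes the set of six relations which was matched to the $1/N$ corrections in section 4.3 of \cite{dm15}. The two relations on $r$ alone were derived there, and the variance of the sizes was recovered in \cite{dm24}. Here all six follow from the single law (\ref{law}).

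\medskip\noindent
\textit{Derivation of (\ref{six}):} By (\ref{en}), the expansions of $F$, $F'$ and $F''$ to first order in $\epsilon$ have errors $O(\epsilon^2(1+x^4)F^*)$. For $|x|\le\epsilon^{-1/4}$ we may thus use (\ref{logF}) and its derivatives. At fixed $x$, the variables $r,\mu_1,\dots,\mu_p$ are decoupled in (\ref{law}), and up to $O(\epsilon^2(1+x^4))$
\begin{equation}
\delta\mu_i\ \to\ -\epsilon\,[x-\psi(-\mu)],\qquad\delta\mu_i^2\ \to\ -\epsilon .
\label{cond}
\end{equation}
The region $|x|>\epsilon^{-1/4}$ is negligible, since the integrand is $O(e^{-mx}\min(1,F^*))$. This proves the relations for $\delta\mu_i^2$ and $\delta\mu_i\delta\mu_j$.

As (\ref{cond}) is already of order $\epsilon$, its remaining averages can be taken with $F^*$ in place of $F$. We mark these by an index $0$. Then $\mathcal N_0=h^{m/\mu}h_0(m/\mu)/\mu$, and so
\[
\av{x}_0=-\partial_m\log\mathcal N_0=\frac{\psi(-m/\mu)-\log h}\mu .
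\]
Moreover $\partial_x$ acts on $e^{-mx}(F^*)^r$ as multiplication by $\mu\,\delta r$. Integrating by parts,
\[
\av{\delta r}_0=\av{\delta r^2}_0=\av{x\,\delta r^2}_0=0,\qquad\av{x\,\delta r}_0=-1/\mu .
\]
This gives $\av{\delta\mu_i}$ and $\av{\delta r\,\delta\mu_i}$, and shows that $\av{\delta r^2\delta\mu_i}=O(\epsilon^2)$. Finally, the same integration by parts at finite $\epsilon$ gives the exact identity $\av{(r\mu_1-m)\,G(r)}=0$. The choices $G=1$ and $G=\delta r$ yield the two relations on $r$.

\section{Conclusion}

We have obtained the finite size corrections of the frozen REM at every order (\ref{cn}), together with the remainder after any number of terms (\ref{main}). The expansion diverges. For the overlaps its growth is governed by the two ends, $0$ and $1$, of the interval available to the size of a block, which exchange roles at $T_c/2$. The divergence loses no information on any exponential scale, as (\ref{borel}) and (\ref{trans}) show. In the replica language, the overlaps of the Poisson REM are exactly those of Parisi's counting, averaged with the complex law (\ref{law}).

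Our estimates are not uniform as $T\to T_c$. Formula (\ref{large}) suggests that the expansion ceases to be useful when $1-\mu$ is of order $N^{-1/2}$, and this window would need a separate treatment. We have also left open the nature of $B(\zeta)$ outside the parabola (\ref{parabola}), and its true growth along the positive axis.

The series (\ref{series}) relies on the independence of the energies. It would be interesting to know whether the same two values of the block size control the large orders in models with correlated energies, such as the generalised REM \cite{dm18} or the $p$-spin models \cite{gm}.

\section*{Appendices}
\appendix

\section{From the Poisson REM to the original REM}

In this appendix we derive (\ref{depoisson}). With exactly $M$ levels, there are $(M)_p$ ways to choose the $p$ distinct configurations. Each of them gives a factor $F_{k_i}/M$, and each of the other levels gives a factor $1-F/M$. So $I_{\mathrm{REM}}$ is obtained from (\ref{I}) by multiplying the integrand by $W(1/M)$, where
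\[
W(t)=e^F\,(1-tF)^{1/t-p}\prod_{i=1}^{p-1}(1-it)=\sum_{j\ge0}t^j\,Q_j(F).
\]
This defines the polynomials $Q_j$. The first ones are $Q_0=1$ and $Q_1=-\frac12F^2+pF-\frac12p(p-1)$.

In the disc $|t|\le t_0=\frac12(1+F)^{-2}$, the function $W$ is analytic and bounded by a constant. Hence $|Q_j|\le Ct_0^{-j}$, and the remainder after $s$ terms is at most $C(t/t_0)^s$ for $0<t\le t_0/2$. If $t=1/M>t_0/2$, we bound the partial sum by $C(t/t_0)^s$, and we use $W(1/M)\le e^{F/2}$, valid for $M\ge2p$. In both cases
\[
e^{-F}\Big|W(1/M)-\sum_{j<s}M^{-j}Q_j(F)\Big|\le CM^{-s}(1+F)^{2s}e^{-F/2}\le CM^{-s}e^{-F/4},
\]
with constants depending on $s$. Then (\ref{depoisson}) follows from the bound (\ref{quarter}) below.

\section{Estimates on the series}

\subsection{The tail of the measure $\nu_\ell$}

We first show that for $q\ge2$ and $t\ge0$
\begin{equation}
\int\dd\nu_\ell\;\chi\;\mathbf 1_{|y|>t}\le C\Lambda_\ell\,e^{-dt}.
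\label{tail}
\end{equation}
Put $v_i=x-y_i$. From $w_k(v)\le k!\min(1,e^v)$ and $d\le\min(\mu,1-\mu)$, we have
\[
w_{k_i}(v_i)\,e^{\mu y_i}\le C\,e^{\mu x-d|v_i|}.
\]
Since $|v_i|\le|v_*|$ for all $i$, the Euclidean norm of $v$ is at most $|v_*|+\frac12\sum_{i\ne*}|v_i|$. Therefore
\[
|y|\le|v_*|+\tau,\qquad\tau=\sqrt q\,|x|+\tfrac12\sum_{i\ne*}|v_i| .
\]
The integral of $e^{-d|v_*|}$ over $|v_*|>t-\tau$ is at most $(2/d)\,e^{d\tau-dt}$. Each of the other variables then gives
\[
\int e^{-d|v|/2}\,[1+(x-v)^2]\,\dd v\le C(1+x^2).
\]
There are $q$ choices for the index $*$, so the left hand side of (\ref{tail}) is at most
\[
\frac{C^qe^{-dt}}{\ell!}\int\dd x\,(1+x^2)^q\exp\big[(q\mu-m)x+d\sqrt q\,|x|-he^{\mu x}\big].
\]

The definition of $d$ implies $q\mu-m-d\sqrt q\ge(q-\sqrt q)\mu\ge q\mu/4$. The part $x<0$ of the integral is thus at most $C^q$. For $x>0$, put $u=he^{\mu x}\ge e^{\mu x}$. The concavity of the logarithm gives $\log(2+u)\le e^{u/4q}\log(2+4q)$, and so
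\[
(1+x^2)^q\le C^q\,e^{u/2}\log^{2q}(2+4q).
\]
This part of the integral is therefore at most $C^q\log^{2q}(2+4q)\,\Gamma(q+\sqrt q+C)$. As $\Gamma(q+\sqrt q+C)\le C^q\,\ell!$ and $q=p+\ell$ with $p$ fixed, we obtain (\ref{tail}) for $C_0$ large enough.

For $q=1$ the same argument works when $d$ is replaced by any smaller number.

Multiplying (\ref{tail}) by $2nt^{2n-1}$ and integrating over $t$ gives $\int\dd\nu_\ell\,\chi|y|^{2n}\le C\Lambda_\ell(2n)!/d^{2n}$, which is (\ref{E1}). (For $n=0$ take $t=0$.) The bound (\ref{E2}) follows in the same way, because $Y_{p+1}\cdots Y_q\le\chi\,(1+|y|^2)$.

\subsection{The terms with very large $\ell$}

We now prove (\ref{E3}), together with
\begin{equation}
\int\dd x\;e^{-mx}F_{k_1}\cdots F_{k_p}\,e^{-F/4}\le C .
\label{quarter}
\end{equation}
From $1-e^{-\epsilon y^2/2}\le\epsilon y^2/2$ we get $0\le F^*-F\le C\epsilon(1+x^2)F^*$. Let $X=\eta/\sqrt\epsilon$. If the constant $\eta>0$ is small enough, then
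\begin{equation}
F^*(x)-F(x)\le\frac{1+F^*(x)}{2e}\qquad\text{for all }x\le X .
\label{close}
\end{equation}
(For $x<0$ this holds because $(1+x^2)F^*$ is bounded.)

For $x\le X$, (\ref{close}) gives
\[
\sum_{\ell\ge L}\frac{(F^*-F)^\ell}{\ell!}\le e^{-L}\,e^{(1+F^*)/2}\qquad\text{and}\qquad F\ge\frac{F^*-1}2 .
\]
Also $F_k\le k!\,F^*$, and $\int e^{-mx}(F^*)^pe^{-F^*/8}\dd x$ is finite since $m<\mu$. This region thus contributes at most $Ce^{-L}$ to (\ref{E3}) and at most $C$ to (\ref{quarter}).

For $x>X$ we bound the sum over $\ell\ge L$ by the sum over all $\ell$, which restores the factor $e^{-F}$. As $F$ is increasing, (\ref{close}) gives $F(x)\ge F(X)\ge\frac12e^{\mu X}$. Moreover $F_{k_i}\le k_i!\,M$, and
\[
\int e^{-mx}F_{k_1}\,\dd x=\Gamma(k_1-m)\sqrt{2\pi/\epsilon}\;e^{(\mu-m)^2/2\epsilon}.
\]
The contribution of this region to either quantity is therefore at most $\exp\big(C/\epsilon-\frac18e^{\mu\eta/\sqrt\epsilon}\big)$. For small $\epsilon$ this is less than $e^{-L}$, as soon as $c_0<\mu\eta$.

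\end{document}
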